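\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Finiteness of quasi-alternating arborescent links,\\ Turaev torsion and taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Greene's finiteness conjecture for arborescent links: only finitely many of them are quasi-alternating with a given determinant. More generally, only finitely many prime graph manifold L-spaces share the same correction terms. There are finitely many with first homology of order $D$ exactly when $D$ is squarefree, and the same dichotomy holds for two-fold quasi-alternating arborescent knots. By constructing taut foliations, we also show that the hyperbolic L-spaces of bounded volume and given $D$ lie in finitely many twist families.
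\end{abstract}

\section{Introduction}

There are finitely many non-split alternating links of each determinant. Greene \cite[Conj.~3.1]{greene} conjectured that the same holds for the quasi-alternating (QA) links of Ozsv\'ath and Szab\'o \cite{osbranched}. This is known for determinants up to $7$ \cite{ls}, and the QA Montesinos links have been classified \cite{issa}. Scaduto and Stoffregen \cite{ss} observed that the statement fails for their larger class of two-fold quasi-alternating (TQA) links, which contains all Kanenobu knots. Since TQA links are mod 2 Khovanov thin, a proof of the conjecture has to use more than thinness.

In this article we prove the conjecture whenever the double branched cover $\Sigma(L)$ has no hyperbolic piece, and we determine when it fails for the corresponding TQA knots. We then study hyperbolic covers of bounded volume. Floer homology is taken with $\Z_2$ coefficients throughout.

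\vspace{.35cm}
\noindent\textbf{Finiteness for arborescent links.} We allow graph manifolds to be connected sums. The double branched cover of an arborescent link, that is, an algebraic link in the sense of Conway, is a graph manifold.

\begin{theorem}\label{thm:links}
For each $D$ there are only finitely many QA links $L$ such that $\det(L)=D$ and $\Sigma(L)$ is a graph manifold. In particular, there are only finitely many QA arborescent links of determinant $D$.
\end{theorem}

\noindent This comes from a statement about all L-spaces. For a rational homology sphere $Y$, let $\|Y\|$ be the largest absolute value of the Reidemeister torsion of $Y$ at a non-trivial character of $H_1(Y)$. Set $\|Y\|=0$ if $H_1(Y)=0$.

\begin{theorem}\label{thm:graph}
For all $D$ and $C$ there are only finitely many prime graph manifold L-spaces $Y$ with $|H_1(Y)|=D$ and $\|Y\|\leq C$. If $D$ is squarefree, the bound on $\|Y\|$ may be dropped. If $D$ is not squarefree, it may not.
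\end{theorem}

\noindent The \emph{formal L-spaces} of Greene and Levine \cite{gl} form the smallest class that contains $S^3$ and has the following property. If $Y,Y_0,Y_1$ form a surgery triad, $Y_0$ and $Y_1$ are in the class, and $|H_1(Y)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y$ is in the class. Double branched covers of QA links are formal L-spaces \cite{osbranched}.

\begin{corollary}\label{cor:formal}
Only finitely many prime graph manifold L-spaces have a given list of correction terms. Only finitely many prime graph manifolds are formal L-spaces with first homology of a given order.
\end{corollary}

\begin{corollary}\label{cor:tqa}
Let $D$ be odd. There are finitely many TQA arborescent knots of determinant $D$ if and only if $D$ is squarefree.
\end{corollary}

\vspace{.2cm}
\noindent\textbf{Hyperbolic L-spaces of bounded volume.} Let $X$ be a compact oriented 3-manifold whose boundary consists of $k\geq 0$ tori. On the $i$th torus fix slopes $\alpha_i$ and $\lambda_i$, where $\lambda_i$ is \emph{rationally null-homologous in $X$}. We call the set of Dehn fillings
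\[
X(\alpha_1+n_1\lambda_1,\ldots,\alpha_k+n_k\lambda_k),\qquad n_1,\ldots,n_k\in\Z,
\]
a \emph{twist family} with $k$ parameters. The model is the family of double branched covers of the Kanenobu knots $K_{p,q}$. The next result says that twisting of this kind is the only source of infinitely many hyperbolic L-spaces with bounded volume and homology.

\begin{theorem}\label{thm:twist}
For all $V$ and $D$, the hyperbolic L-spaces $Y$ with $\mathrm{vol}(Y)\leq V$ and $|H_1(Y)|=D$ lie in finitely many twist families, each with $X$ hyperbolic. Each such family with at most one parameter contains only finitely many formal L-spaces.
\end{theorem}

\noindent We do not prove Greene's conjecture in full. We do not bound the volume of a formal L-space, and we do not exclude infinitely many formal L-spaces in a twist family with two or more parameters. By Theorem \ref{thm:twist}, these are the only two ways in which the conjecture could fail for hyperbolic covers.

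\vspace{.35cm}
\noindent\textbf{Further discussion.} The idea of separating QA links from thin links by the growth of torsion is due to Greene and Watson \cite{gw}, who applied it to a family of Kanenobu knots. Their bound on correction terms also gives Proposition \ref{prop:formal} below for QA links. We rely on the description of L-space intervals by J. and S. Rasmussen \cite{rr} and on the gluing theorem of Hanselman, Rasmussen and Watson \cite{hrw}. Graph manifold L-spaces were characterized in terms of foliations in \cite{hrrw}, and the case $D=1$ of Theorem \ref{thm:graph} follows from \cite{bb}. Twist families of L-space knots were studied in \cite{bm}, and Qazaqzeh \cite{qazaqzeh} showed that QA links of a given determinant have finitely many Jones polynomials.

The proof of Theorem \ref{thm:twist} uses Gabai's device of changing boundary holonomy inside a handle of a leaf \cite{gabaisusp}. Foliations on fillings near the boundary slope of a fixed surface are constructed in \cite{lr,kalelkar}, and the set of slopes realized transversely to a fixed flow is studied in \cite{mz}. Our surfaces vary with the filling and have unbounded genus. The new point is that their handles are spread evenly along their boundary.

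\vspace{.35cm}
\noindent\textbf{Outline.} Section \ref{sec:torsion} relates the torsion of a Floer simple manifold to the length of its L-space interval. In Section \ref{sec:norm} we bound the Thurston norm on both sides of an incompressible torus in an L-space. Theorem \ref{thm:graph} is proved in Section \ref{sec:graph}, and its consequences in Section \ref{sec:links}. Theorem \ref{thm:twist} is proved in Sections \ref{sec:foliations} and \ref{sec:twist}.

\section{Torsion and L-space intervals}\label{sec:torsion}

Let $M$ be a rational homology solid torus. Write $H=H_1(M)$, let $\iota:H_1(\partial M)\to H$ be induced by inclusion, and let $B$ be the image of $\iota$. The \emph{longitude} $\lambda$ is the slope for which $\iota(\lambda)$ is torsion. We set
\[
o(M)=\text{order of }\iota(\lambda),\qquad \nu(M)=|\mathrm{Tors}\,H|,\qquad e(M)=o(M)\,\nu(M).
\]
Since $o$ divides $\nu$, the number $o^2$ divides $e$. Choose $m$ with $m\cdot\lambda=1$, and a surjection $\phi:H\to\Z$ with $\phi(\iota m)=o$. We call $\phi(h)$ the \emph{degree} of $h$, and we write $x(M)$ for the Thurston norm of $\phi$. Each coset of $B$ has its degrees in one residue class mod $o$, and has exactly $o$ elements in each of these degrees. There are $\nu$ cosets.

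Write $\Delta$ for the distance between slopes. If $M'$ is a second rational homology solid torus, with longitude $\lambda'$, then
\begin{equation}\label{eq:order}
|H_1(M\cup M')|=e(M)\,e(M')\,\Delta(\lambda,\lambda').
\end{equation}
On slopes other than $\lambda$ we use the coordinate $u(km+j\lambda)=j/k$. It satisfies
\begin{equation}\label{eq:dist}
|u(\alpha)-u(\beta)|=\frac{\Delta(\alpha,\beta)}{\Delta(\alpha,\lambda)\,\Delta(\beta,\lambda)}.
\end{equation}

\vspace{.2cm}
\noindent\textbf{Torsion.} Our reference is \cite{turaev}. For a non-trivial character $\rho:H_1(W)\to S^1$, let $t(W,\rho)$ be the absolute value of the Reidemeister torsion. It is zero if $H_*(W;\C_\rho)\neq0$, and it is $|1-\rho(\text{core})|^{-1}$ for a solid torus. Thus $\|Y\|=\max_{\rho\neq1} t(Y,\rho)$. We need three facts.

\begin{itemize}
\item[(T1)] If $\rho$ is non-trivial on $\partial M$, then $t(M\cup M',\rho)=t(M,\rho)\,t(M',\rho)$.
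\item[(T2)] If $\rho\neq1$ is trivial on $\partial M$, then $t(M,\rho)=0$.
\item[(T3)] If $\rho\neq1$ is trivial on $\partial M$, there is a linear map $\ell_\rho:H_1(\partial M)\to\C$ with the following property. For every $M'$ and every gluing, the extension of $\rho$ that is trivial on $M'$ satisfies $t(M\cup M',\rho)=e(M')\,|\ell_\rho(\lambda')|$.
\end{itemize}

\noindent The first is multiplicativity of torsion. For the second, if $M$ were acyclic then so would be $(M,\partial M)$, by duality, and hence $\partial M$. For the third, put $T=\partial M$. We have $H_0(M;\C_\rho)=0$, and $H_1(M;\C_\rho)$ and $H_2(M;\C_\rho)$ have the same positive dimension. If it exceeds $1$, then $M\cup M'$ is never acyclic and we take $\ell_\rho=0$. Otherwise $H_2(T)\to H_2(M;\C_\rho)$ is an isomorphism. The Mayer--Vietoris formula then expresses the torsion as a constant depending on $(M,\rho)$, times $\nu(M')$, times the determinant of
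\[
H_1(T;\C)\longrightarrow H_1(M;\C_\rho)\oplus H_1(M';\C).
\]
Up to sign, this determinant is $o(M')$ times the image of $\lambda'$ in $H_1(M;\C_\rho)\cong\C$.

\vspace{.35cm}
\noindent\textbf{Floer simple manifolds.} Let $\cL(M)$ be the set of L-space filling slopes, and let $\cL^\circ(M)$ be its interior. Neither contains $\lambda$. The manifold $M$ is \emph{Floer simple} if $|\cL(M)|\geq2$. In that case the following hold, by Props.~1.3 and 1.4, Thm.~1.6 and Cor.~2.3 of \cite{rr}.

\begin{itemize}
\item[(R1)] The Turaev torsion of $M$ is $\sum_{h\in\cS}h$, where $\cS\subset H$ has minimal degree $0$ and contains all elements of large degree. Let $w(M)$ be the maximal degree of an element of $H\setminus\cS$.
\item[(R2)] Let $\cD$ be the set of elements of $B$ of positive degree that have the form $h'-h$ with $h\in\cS$ and $h'\notin\cS$. If $\cD=\emptyset$, then $\cL(M)$ consists of all slopes except $\lambda$. Otherwise $\cL(M)$ is a closed interval, and its interior contains the slope of no class in $\iota^{-1}(\cD)$.
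\item[(R3)] If $\partial M$ is incompressible, then $x(M)=w(M)$.
\end{itemize}

\noindent Let $\delta(M)$ be the maximal degree of an element of $\cD$, with $\delta(M)=0$ if $\cD=\emptyset$. It is a multiple of $o$. By (R2),
\begin{equation}\label{eq:stable}
\mu\in\cL^\circ(M)\text{ and }\phi(\iota\mu)>0\quad\Longrightarrow\quad \cS+\iota\mu\subset\cS.
\end{equation}
For a character $\rho$, the series $\tau_\rho(z)=\sum_{h\in\cS}\rho(h)z^{\phi(h)}$ is a rational function of $z$. If $\rho\neq1$, it is regular at $z=1$, and $|\tau_\rho(1)|=t(M,\rho)$.

\begin{lemma}\label{lem:width}
Let $M$ be Floer simple, and write $o,\nu,\delta,w$ for its invariants.
\begin{itemize}
\item[(1)] If $\cL(M)$ contains an interval of length $l$ in the coordinate $u$, then $\delta\leq o^2/l$. In particular, if $\delta>0$ then $\cL(M)$ has length at most $o$.
\item[(2)] We have $w<2\delta+o$.
\item[(3)] If $\delta=0$, then $w=o-2$ and $\tau_1(z)=\dfrac{\nu}{o}\cdot\dfrac{1-z^o}{(1-z)^2}$.
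\end{itemize}
\end{lemma}

\begin{proof}
An element of $\cD$ of degree $\delta=ko$ has preimages $km+(j+io)\lambda$ for all $i\in\Z$. Their coordinates are spaced $o/k=o^2/\delta$ apart, so (1) follows from (R2).

For a coset $c$ of $B$, let $a_c$ be the minimal degree in $\cS\cap c$. Let $k_c$ be the number of elements of $c\setminus\cS$ of degree at least $a_c$. All of these have degree at most $a_c+\delta$, so $0\leq k_c\leq\delta+o-1$. Near $z=1$,
\[
\sum_{h\in\cS\cap c}z^{\phi(h)}=\frac{o\,z^{a_c}}{1-z^o}-k_c+O(1-z)=\frac1{1-z}+\frac{o-1}{2}-(a_c+k_c)+O(1-z).
\]
By (T2), $\tau_\rho(1)=0$ for every non-trivial character $\rho$ of $H/B$. Hence $\sum_c\rho(c)(a_c+k_c)=0$ for all such $\rho$, and so $a_c+k_c$ is independent of $c$. Some $a_c$ is zero, so every $a_c$ is at most $\delta+o-1$. This gives (2).

Suppose $\delta=0$. The numbers $a_c$ lie in $[0,o-1]$, and each residue mod $o$ occurs for $\nu/o$ cosets. Therefore $a_c+k_c=o-1$ for all $c$. It follows that $\cS$ has $(j+1)\nu/o$ elements of degree $j$ for $0\leq j\leq o-1$, and $\nu$ elements in each higher degree. This gives (3).
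\end{proof}

\noindent By (R3) and part (3), a Floer simple manifold with incompressible boundary and $\delta=0$ has $o\geq2$. The twisted $I$-bundle over the Klein bottle is an example.

\begin{prop}\label{prop:formal}
If $Y$ is a formal L-space with $|H_1(Y)|=D$, then $\|Y\|$ is bounded in terms of $D$.
\end{prop}

\begin{proof}
We induct on $D$. Write $Y=M(\alpha+\beta)$, where $\Delta(\alpha,\beta)=1$ and the fillings $M(\alpha)$ and $M(\beta)$ are formal L-spaces whose homology groups have smaller order. Let $\rho\neq1$ be a character of $H_1(Y)$. If $\rho$ is trivial on $\partial M$, then (T3) gives $t(Y,\rho)\leq t(M(\alpha),\rho)+t(M(\beta),\rho)$, and induction applies.

Suppose $\rho$ is non-trivial on $\partial M$. By (\ref{eq:order}) and (\ref{eq:dist}), $\cL(M)$ contains an interval of length at least $D^{-2}$, and $o,\nu\leq D$. Lemma \ref{lem:width} therefore bounds $w(M)$. The set $\cS$ is obtained from $\{\phi\geq0\}$ by deleting at most $\nu(w+1)$ elements, and the values of $\rho$ are $D$th roots of unity. Hence $|\tau_\rho(1)|$ is bounded, and so is $t(Y,\rho)$, by (T1).
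\end{proof}

\section{The Thurston norm on the two sides of a torus}\label{sec:norm}

The gluing theorem of \cite{hrw} states the following. If $M$ and $M'$ have incompressible torus boundary, then $M\cup M'$ is an L-space if and only if every slope lies in $\cL^\circ(M)$ or in $\cL^\circ(M')$. In that case
\begin{equation}\label{eq:glue}
\lambda'\in\cL^\circ(M),\qquad\lambda\in\cL^\circ(M'),
\end{equation}
and so both sides are Floer simple.

\begin{prop}\label{prop:norm}
Let $Y=M\cup M'$ be an L-space split along an incompressible torus, with $|H_1(Y)|=D$ and $\|Y\|\leq C$. Then $x(M)$ is bounded in terms of $D$ and $C$. If $\delta(M')>0$, the bound depends only on $D$.
\end{prop}

\begin{proof}
Primes denote the invariants of $M'$. Put $q=\Delta(\lambda,\lambda')$. By (\ref{eq:order}), the numbers $q,o,o',\nu,\nu'$ are all at most $D$.

Suppose first that $\delta'>0$. Then $\cL(M')$ contains $\lambda$ and has length at most $o'$ in the coordinate $u'$. So $\cL^\circ(M)$ contains every slope $\alpha$ with $|u'(\alpha)-u'(\lambda)|>o'$. By (\ref{eq:dist}),
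\[
|u(\alpha)-u(\lambda')|\cdot|u'(\alpha)-u'(\lambda)|=q^{-2}.
\]
Hence $\cL(M)$ contains an interval of length $2/(q^2o')$ around $\lambda'$. Lemma \ref{lem:width} and (R3) now bound $x(M)$.

Suppose next that $\delta'=0$. Orient $\lambda'$ so that $\mu=\iota(\lambda')$ has degree $oq>0$. The group $G=H/\langle\mu\rangle$ has order at most $D$. For $g\in G$, let $A(g)$ be the minimal degree of an element of $\cS$ over $g$. By (\ref{eq:stable}) and (\ref{eq:glue}), the elements of $\cS$ over $g$ are exactly those of degree at least $A(g)$. Thus
\[
x(M)=w(M)=\max A-\min A-oq.
\]
For a character $\rho\neq1$ of $G$ we have $(1-z^{oq})\tau_\rho(z)=\sum_g\rho(g)z^{A(g)}$. Differentiating at $z=1$ gives
\[
\Big|\sum_{g\in G}\rho(g)A(g)\Big|=oq\cdot t(M,\rho).
\]
By Fourier inversion on $G$, it suffices to bound $t(M,\rho)$ for all such $\rho$. If $\rho$ is trivial on $\partial M$, this number is zero by (T2). Otherwise $\rho(\lambda')=1$ and $\rho(m')\neq1$. Choose $\zeta$ with $\zeta^{o'}=\rho(m')$, and extend $\rho$ over $M'$ by $\zeta^{\phi'}$. By Lemma \ref{lem:width}(3),
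\[
t(M',\rho)=\frac{\nu'}{o'}\cdot\frac{|1-\rho(m')|}{|1-\zeta|^2}\geq\frac{|1-\rho(m')|}{4}.
\]
The right side is bounded below in terms of $D$. Since $t(M,\rho)\,t(M',\rho)\leq C$ by (T1), the number $t(M,\rho)$ is bounded.
\end{proof}

\noindent The Thurston norm of $M$ does not see Dehn twists along $\lambda$ in the gluing map. The next result controls them when $M$ is fixed.

\begin{prop}\label{prop:leaf}
Fix an irreducible rational homology solid torus $M$ with incompressible boundary, and fix $D$ and $C$. Only finitely many slopes $\lambda'\in\cL(M)$ occur as the longitude of a rational homology solid torus $M'$ such that $|H_1(M\cup M')|=D$ and $\|M\cup M'\|\leq C$. Here $M'$ may be a solid torus. The bound $C$ is needed only if $M$ is Floer simple with $\delta(M)=0$.
\end{prop}

\begin{proof}
We may assume that $M$ is Floer simple. Write $\lambda'=qm+n\lambda$, where $1\leq q\leq D$. If $\delta(M)>0$, then $\cL(M)$ is a bounded interval in the coordinate $u$, so $n$ is bounded.

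If $\delta(M)=0$, then $o\geq2$ and $x(M)=o-2$. The class $\phi$ is dual to a connected norm-minimizing surface with $o$ boundary components, and this surface must be planar. Hence $M(\lambda)=(S^1\times S^2)\,\#\,Z$, where $Z$ is a rational homology sphere. Let $\rho=\zeta^\phi$ with $\zeta=e^{2\pi i/o}$. This character is trivial on $\partial M$ and on $Z$, and is non-trivial on $S^1\times S^2$. So $M(\lambda)$ is acyclic, and $\ell_\rho(\lambda)\neq0$ by (T3). Applying (T3) to $M\cup M'$ gives $|q\ell_\rho(m)+n\ell_\rho(\lambda)|\leq C$, which bounds $n$.
\end{proof}

\section{Graph manifold L-spaces}\label{sec:graph}

In this section we prove Theorem \ref{thm:graph}. Let $Y$ be a prime graph manifold L-space with $|H_1(Y)|=D$ and $\|Y\|\leq C$. The word \emph{bounded} will mean bounded in terms of $D$ and $C$.

\vspace{.35cm}
\noindent\textbf{Small Seifert spaces.} There are finitely many lens spaces with homology of order $D$. Suppose that $Y$ fibers over $S^2$ with three singular fibers, of orders $2\leq b_1\leq b_2\leq b_3$. Write $Y=M(\alpha)$, where $M$ is the exterior of the third singular fiber. Let $f$ be the regular fiber, and put $N=|\phi(f)|=o\,\Delta(f,\lambda)$. Then $b_1$ and $b_2$ divide $N$, and $x(M)=N(1-1/b_1-1/b_2)$.

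The filling $M(f)$ is a connected sum of two lens spaces, so $\cL(M)$ contains the interval from $f$ to $\alpha$. By (\ref{eq:dist}) its length is at least $b_3o/(DN)$. Unless $b_1=b_2=2$, Lemma \ref{lem:width} gives
\[
N/6\leq x(M)<2D^2N/b_3+D.
\]
So $b_3<24D^2$ or $N<12D$. In every case $b_1$ and $b_2$ are bounded, and $M$ belongs to a finite list. Proposition \ref{prop:leaf} leaves finitely many choices for $\alpha$.

\vspace{.35cm}
\noindent\textbf{Pieces and legs.} In all other cases there is a non-empty collection of disjoint incompressible tori cutting $Y$ into Seifert pieces over planar bases, where each piece has at least three boundary tori and singular fibers in total. To obtain it, start from the JSJ tori. If a base is non-orientable, cut off the preimage of a M\"obius band and fiber it over the disk with two singular fibers of order $2$. If $Y$ fibers over $S^2$ with at least four singular fibers, cut along a vertical torus. The dual graph is a tree, since $b_1(Y)=0$.

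Fix a piece $P$, with regular fiber $f$. Its \emph{legs} $M_1,\ldots,M_k$, with $k\geq3$, are the components of $Y\setminus P$ together with solid torus neighborhoods of its singular fibers. Let $\lambda_i$ be the longitude of $M_i$. A section over the complement of the legs gives curves $s_i\subset\partial M_i$, and we write $\lambda_i=b_is_i+a_if$ with $b_i\geq0$. Repeated use of (\ref{eq:order}) gives
\begin{equation}\label{eq:det}
D=\Big|\sum_i a_i\prod_{j\neq i}b_j\Big|\cdot\prod_ie(M_i).
\end{equation}
In particular, at most one $b_i$ vanishes.

Suppose that $M_1$ is not a solid torus, and let $M$ be its complement. Thus $M$ is the union of $P$ and the other legs. There are two cases.

\vspace{.2cm}
\noindent\emph{(1) All of $b_2,\ldots,b_k$ are non-zero.} Then $N=|\phi(f)|$ is non-zero. It is divisible by $b_2,\ldots,b_k$, and by $\Delta(f,\lambda)$, where $\lambda$ is the longitude of $M$. The Thurston norm is additive along incompressible tori \cite[Prop.~3.5]{en}, so
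\begin{equation}\label{eq:norm}
x(M)=N\Big(k-2-\sum_{\text{solid }M_i}\frac1{b_i}\Big)+\sum_{\substack{\text{non-solid }M_i\\ i\neq1}}x(\phi|_{M_i}).
\end{equation}
The bracket vanishes only if $P$ fibers over the disk with two singular fibers of order $2$, in which case $k=3$ and $N=2$. Otherwise it is at least $1/6$ and at least $k/2-2$. By Proposition \ref{prop:norm}, we conclude that
\begin{equation}\label{eq:bounded}
k,\quad b_2,\ldots,b_k,\quad\Delta(f,\lambda)\quad\text{are bounded.}
\end{equation}
For a non-solid leg $M_i$ with $i\neq1$, the class $\phi|_{M_i}$ is non-zero, so (\ref{eq:norm}) gives $x(M_i)<x(M)$. Also $\nu(M_i)\leq\nu(M)$. Indeed $\nu$ is the order of $H^2$, and $H^2(M)\to H^2(M_i)$ is onto because $H^3(M,M_i)=0$.

\vspace{.2cm}
\noindent\emph{(2) One of them vanishes, say $b_2=0$.} Then $f$ is the longitude of $M$, and $o(M)$ divides $o(M_2)$. Applying (\ref{eq:order}) and (\ref{eq:det}) to $M(s_1)$ gives $e(M)=e(M_2)\prod_{i\geq3}b_ie(M_i)$. Therefore
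\[
\nu(M)\geq\nu(M_2)\prod_{i\geq3}b_i\,o(M_i)\,\nu(M_i).
\]
We claim that $b_i\,o(M_i)\geq2$ for $i\geq3$. This is clear for a singular fiber. For a non-solid leg, $f$ is the longitude of the complement of $M_i$, so $f\in\cL^\circ(M_i)$ by (\ref{eq:glue}). If $b_i\,o(M_i)=1$, then $\iota(f)$ generates the subgroup $B$ of $H_1(M_i)$, and (\ref{eq:stable}) gives $\delta(M_i)=0$. But this forces $o(M_i)\geq2$, a contradiction. It follows that $\nu(M_i)<\nu(M)$ for every non-solid leg with $i\neq1$.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We first bound the tree. In both cases above, the pair $(\nu,x)$ decreases lexicographically when we pass from $M$ to one of its non-solid legs. Both entries are bounded non-negative integers, so the tree has bounded diameter. For each piece choose a \emph{preferred} non-solid leg $M_1$, taking the one with $b_1=0$ if there is such a leg. Then case (1) applies, and (\ref{eq:bounded}) bounds the valence. So the number of pieces is bounded.

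Next we claim that all the numbers $b_i$ are bounded. By (\ref{eq:bounded}), only $b_1$ is in question, and we may assume $b_1\neq0$. If the piece has a second non-solid leg, apply (\ref{eq:bounded}) to that leg. If not, the piece fibers over the disk and belongs to a finite list. Then (\ref{eq:glue}) and Proposition \ref{prop:leaf} bound $b_1$.

On each torus there are four slopes: the longitudes $\lambda,\lambda'$ of its two sides, and the fibers $f,f'$ of the adjacent pieces. We have $1\leq\Delta(\lambda,\lambda')\leq D$. The distance $\Delta(f,\lambda')$ is one of the $b_i$. The distance $\Delta(f,\lambda)$ is bounded in case (1) and zero in case (2). The same holds for $f'$. Since $\lambda$ and $\lambda'$ form a rational basis of bounded index, $\Delta(f,f')$ is bounded as well.

Finally, choose the section on each piece so that $0\leq a_i<b_i$ for $i\neq1$. The pieces, with the bases $(s_i,f)$ on their boundary tori, then belong to a finite list. On each boundary torus, the fiber and one of the two longitudes are independent vectors with bounded coordinates. For $i\neq1$ this longitude is $\lambda_i$. For $i=1$ it is the longitude of the complement of $M_1$, which is determined by the $a_i/b_i$ with $i\neq1$. Since all mutual distances are bounded, both $\lambda$ and $\lambda'$ have bounded coordinates in the basis coming from either side of the torus. So the gluing matrices are bounded, and there are finitely many $Y$.

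The bound $C$ entered only through Propositions \ref{prop:norm} and \ref{prop:leaf}, and only when a submanifold with incompressible boundary had $\delta=0$. Such a submanifold has $o\geq2$, and $o^2$ divides $D$ by (\ref{eq:order}). So $C$ is not needed when $D$ is squarefree.

Conversely, let $D=p^2q$ with $p\geq2$. Let $M$ fiber over the disk with Seifert invariants $1/p$ and $-1/p$. Then $o=\nu=p$ and $x(M)=p-2$. Like every Seifert fibered rational homology solid torus, $M$ is Floer simple \cite{rr}. As $\delta\leq w<o$, we have $\delta=0$. The fillings $M(qm+n\lambda)$, with $n$ prime to $q$, include infinitely many prime Seifert L-spaces with homology of order $D$.
\end{proof}

\section{Formal L-spaces and arborescent links}\label{sec:links}

\begin{proof}[Proof of Corollary \ref{cor:formal}]
For an L-space, the coefficients of the Turaev torsion are half the correction terms, up to an additive constant; see \cite{rustamov} and \cite[\S4.1]{gw}. So a list of correction terms determines $|H_1(Y)|$ and bounds $\|Y\|$. For formal L-spaces, $\|Y\|$ is bounded by Proposition \ref{prop:formal}. Now apply Theorem \ref{thm:graph}.
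\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Write $L=L_1\#\cdots\#L_r$ with each $L_i$ prime. The reduced mod 2 Khovanov homology of $L$ has rank $\det(L)$ \cite{mo}. This rank is multiplicative under connected sum and is always at least the determinant, so it equals the determinant for each $L_i$. A link of determinant $1$ is a knot, and a knot of rank $1$ is trivial \cite{km}. Hence $\det(L_i)\geq2$ and $r\leq\log_2D$.

Each $\Sigma(L_i)$ is an irreducible graph manifold \cite{kt}, and it is an L-space because it is a summand of one. A character $\rho$ of $Y_1$, extended trivially over a rational homology sphere $Y_2$, satisfies $t(Y_1\#Y_2,\rho)=|H_1(Y_2)|\,t(Y_1,\rho)$. Thus $\|\Sigma(L_i)\|\leq\|\Sigma(L)\|$, which is bounded by Proposition \ref{prop:formal}. Theorem \ref{thm:graph} leaves finitely many possibilities for $\Sigma(L_i)$.

A closed orientable irreducible 3-manifold has finitely many involutions up to conjugacy, and so it is the double branched cover of finitely many links. This is a consequence of geometrization; see \cite{kojima,zimmermann}. So there are finitely many possibilities for each $L_i$, and hence for $L$.
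\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tqa}]
If $L$ is TQA, its reduced mod 2 Khovanov homology has rank $\det(L)$ \cite[Thm.~1]{ss}, and so $\Sigma(L)$ is an L-space \cite{osbranched}. When $D$ is squarefree, the previous proof applies without any bound on the torsion.

Suppose $D=p^2q$ with $p\geq3$. For $n\geq0$, let $K_n$ be the connected sum of the pretzel knot $P(p,-p,n)$ and the torus knot $T_{2,q}$. It has determinant $D$, and $K_0$ is alternating. For $n\geq1$, one smoothing of a crossing in the third column is $K_{n-1}$, and the other is a split link of two components. Put a dot on each of the two arcs of the latter smoothing. In the terminology of \cite{ss}, that smoothing then splits into two odd-marked links. So $K_n$ is TQA by induction. For $n\geq2$ the cover $\Sigma(K_n)$ has a Seifert summand with singular fibers of orders $p,p,n$, so infinitely many of these knots are distinct.
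\end{proof}

\section{Taut foliations on long Dehn fillings}\label{sec:foliations}

Let $X$ be a compact oriented manifold with hyperbolic interior and boundary tori $T_1,\ldots,T_k$. Give the tori flat metrics coming from disjoint cusps. Let $Y_n=X(\alpha^n_1,\ldots,\alpha^n_k)$ be rational homology spheres, where the length of each $\alpha_i^n$ tends to infinity. Then $b_1(X)=k$, the restriction $H^1(X;\Q)\to H^1(\partial X;\Q)$ is injective, and every closed surface in $X$ separates.

\begin{prop}\label{prop:fol}
Let $h_n\in H^1(X;\Z)$ be non-zero classes with $|h_n(\alpha_i^n)|\leq D$ for all $i$ and $n$. Suppose that each torus $T_i$ is of one of two types:
\begin{itemize}
\item \emph{inactive}: $h_n|_{T_i}=0$ for all $n$;
\item \emph{active}: $h_n|_{T_i}\neq0$, and the length of the slope in its kernel tends to infinity.
\end{itemize}
Then $Y_n$ has a co-orientable taut foliation for infinitely many $n$.
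\end{prop}

\noindent The proof occupies the rest of this section. We take $n$ large, and all constants are independent of $n$.

\vspace{.35cm}
\noindent\textbf{The surfaces.} Triangulate $X$ with one vertex on each boundary torus. A surface is \emph{taut} if it is incompressible, boundary-incompressible and norm-minimizing, and no union of its components is null-homologous. Let $S=S_n$ be a normal surface of least weight among the taut surfaces dual to $h_n$. Tollefson and Wang \cite[Thm.~3.3]{tw} show that every normal surface using only the disk types of $S$ is again taut; see also \cite{ct}. Since $X$ is hyperbolic, all of these surfaces have negative Euler characteristic.

After passing to a subsequence, the set of disk types is independent of $n$. The linear functional $\chi$ on normal coordinates is then negative on the non-zero vectors of a fixed rational cone. So there are $c,K>0$ such that every non-negative vector $v$ supported on these disk types satisfies
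\begin{equation}\label{eq:chi}
\chi(v)\leq-c|v|+K|\partial v|.
\end{equation}
Here $|v|$ is the sum of the entries, and $|\partial v|$ is the total error in the matching equations.

The boundary of $S$ is coherently oriented on each torus. Otherwise at least two of the annuli between consecutive boundary curves would have oppositely oriented sides, and one of these would miss the vertex. Attaching that annulus to $S$ and pushing it inward would lower the weight without changing the class or the Euler characteristic. Discarding null-homologous unions of components would then give a taut surface of smaller weight. In particular, $S$ misses the inactive tori, and every component of $\partial S$ is long.

Let $X'_n$ be obtained by filling only the inactive tori. It is hyperbolic for large $n$, and we claim that $S$ is norm-minimizing in it. Consider first a fixed class $h$ vanishing on the inactive tori. Take a norm-minimizing surface for $h$ in $X_n'$ that meets the cores of the filling in the least number $b$ of points. Its intersection with $X$ is essential, so its total boundary length is at most $6(x_X(h)+b)$ by \cite{agol,lackenby}. This forces $b=0$ for large $n$, and so the two norms agree on $h$. Apply this to one interior class in each top-dimensional cone on which $x_X$ is linear, within the space of classes vanishing on the inactive tori. The norm of $X_n'$ is convex and at most $x_X$, so the two norms agree on this whole space.

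\vspace{.35cm}
\noindent\textbf{Handles near the boundary.} For a normal arc $p$ of $\partial S$, let $B(p,r)$ be the set of normal disks of $S$ that can be reached from the disk containing $p$ by crossing at most $r$ edges.

\begin{lemma}\label{lem:handle}
There is a constant $R$ such that, for large $n$ and every $p$, the union of the disks in $B(p,R)$ contains a one-holed torus $H_p$ that meets $\partial S$ in a single subarc of $p$.
\end{lemma}

\begin{proof}
Number the disks of each type consecutively. Crossing an edge changes the number $i$ to $\pm i+a$, where $a$ depends only on the face that is crossed and on the two disk types. The constants $a$ vary with $n$, but there is a bounded number $N$ of them. Hence $|B(p,r)|\leq K'(2r+1)^N$ for a constant $K'$. So, given $\epsilon>0$, there is an $R$ such that for all $n$ and $p$ some $r<R$ satisfies $|B(p,r+1)|\leq(1+\epsilon)|B(p,r)|$.

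Glue the disks of $B(p,r)$ along their common edges. This gives a connected surface $F$, with normal coordinates $v$, whose interior embeds in $S$. At most $4\epsilon|v|$ edges of $\partial F$ lie in the interior of $S$. Both $|\partial v|$ and $|\chi(F)-\chi(v)|$ are therefore $O(\epsilon|v|)$. By (\ref{eq:chi}), $\chi(F)\leq-c|v|/2$ if $\epsilon$ is small enough.

For large $n$, the components of $\partial S$ are too long to lie in $F$. So every component of $\partial F$ contains an edge interior to $S$, and there are at most $4\epsilon|v|$ components. If $F$ were planar we would have $\chi(F)\geq-4\epsilon|v|$, which is impossible for small $\epsilon$. So the interior of $F$ contains a one-holed torus, and we join it to $p$ by a band.
\end{proof}

Call $p$ \emph{good} if no disk of $B(p,R)$ is the first or last of its type. The number of arcs that are not good is bounded. If $p$ is good, the prisms between parallel normal disks fit together to give a product $H_p\times I$ on each side of $H_p$, running to a parallel copy of $H_p$ in $S$. These copies are oriented in the same way as $H_p$, since this is true along $\partial S$.

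Thicken $S$ to $S\times[0,1]$. We call the curves of $\partial S\times\{0,\frac12,1\}$ \emph{levels}. They cut each active torus into annuli, which we call \emph{bands}. To a good arc $p$ and one of the three levels over it we assign a \emph{block}:
\begin{itemize}
\item at level $\frac12$, the block is $H_p\times[0,1]$;
\item at level $1$, it is $H_p\times[\frac12,1]$ together with the product region above it;
\item at level $0$, it is $H_p\times[0,\frac12]$ together with the product region below it.
\end{itemize}
Each block is an embedded copy of $H_p\times I$. It meets $\partial X$ in a thin rectangle of bounded diameter, which we call its \emph{slit}. The slit is \emph{centered} on the given level, and it crosses the two adjacent bands.

A block involves a bounded number of normal disks, and each disk is involved in a bounded number of blocks. So each block meets at most $\Lambda$ others, for some constant $\Lambda$. Divide every level into arcs of bounded length, each carrying at least $2\Lambda$ blocks. Haxell's theorem \cite{haxell} states that a graph of maximal degree $\Lambda$, with vertices partitioned into sets of size at least $2\Lambda$, has an independent set meeting every part. We may therefore choose \emph{disjoint} blocks so that consecutive slits centered on the same level are a bounded distance apart along it. From now on we use only these blocks.

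\vspace{.35cm}
\noindent\textbf{The foliation.} The complement of $S\times(0,1)$ in $X_n'$ is a taut sutured manifold. Each block that enters it is cut off by a product disk, so it remains taut when the blocks are removed. Foliate what remains by Gabai's theorem \cite[Thms.~4.2 and 5.5]{gabai}, and foliate $S\times[0,1]$ and the blocks as products. This gives a co-oriented taut foliation $\cF_0$ of $X_n'$. It is transverse to the boundary, the levels are boundary leaves, and it has no Reeb annuli on the boundary. It has no closed leaves, because closed surfaces in $X_n'$ separate. The slits cut the bands into rectangles, on each of which $\cF_0$ is a product.

Every orientation-preserving homeomorphism $g$ of an interval is a commutator. Thus we may replace the product foliation on a block by a foliated $I$-bundle over $H_p$ that has holonomy $g$ across the slit and is unchanged along the rest of the boundary of the block; see \cite{gabaisusp}. On $\partial X$, this cuts the foliation along the slit and reglues it by $g$. These homeomorphisms can be chosen independently, because the blocks are disjoint.

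Fix an active torus $T$, with filling slope $\alpha$, and work in its universal cover. Assign heights $y\in\frac13\Z$ consecutively to the lifts of the levels, so that translation by $\gamma\in H_1(T)$ raises heights by $h_n(\gamma)$. Let $l$ be the linear function on the plane with $l(\alpha)=h_n(\alpha)$ whose gradient is parallel to $\alpha$. The gradient has norm at most $D/|\alpha|$, which tends to zero.

The slits centered on a level divide it into arcs. Choose a point $z$ in each such arc, equivariantly, and give the arc the value
\[
\varphi=y-l(z).
\]
Translation by $\gamma$ changes $\varphi$ by $\psi(\gamma)=h_n(\gamma)-l(\gamma)$, and $\psi(\alpha)=0$. On each rectangle, $\varphi$ is constant on the top side and on the bottom side. The two arcs containing these sides have bounded length and are joined by a slit. So the two values differ by $\frac13+O(D/|\alpha|)$, which is positive for large $n$.

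Extend $\varphi$ equivariantly over each rectangle, so that it is constant on leaves and strictly increasing across them. On the two sides of a slit, $\varphi$ takes the same interval of values. Let $g$ be the homeomorphism that matches equal values, and reglue by it. Then $\varphi$ becomes a continuous function on the plane that is constant on the new leaves and strictly monotone across them. It has no maximum, so $\psi\neq0$. As $\psi(\alpha)=0$, the function $\varphi$ descends to a fibration of $T$ over a circle, whose fibers are closed leaves of slope $\alpha$.

Do this on every active torus, and cap off the boundary leaves by meridian disks. We obtain a co-oriented foliation of $Y_n$. Any leaf that meets a block or an active torus meets a core of the filling, which is a closed transversal. Every other leaf is a non-compact leaf of $\cF_0$, and so it also meets a closed transversal. The foliation is therefore taut, and Proposition \ref{prop:fol} is proved.\qed

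\section{Twist families}\label{sec:twist}

A manifold with a co-orientable taut topological foliation is not an L-space \cite{osgenus,bowden,kr,calegari}.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
There are countably many twist families with $X$ hyperbolic. Enumerate them, and suppose that no finite number of them contain all the L-spaces in question. Choose distinct such L-spaces $Y_n$, with $Y_n$ outside the first $n$ families. We will find a subsequence that lies in a single family, which is a contradiction.

By the theorem of J\o rgensen and Thurston \cite[\S5.11]{thurston}, after passing to a subsequence we have $Y_n=X(\alpha_1^n,\ldots,\alpha_k^n)$ as in Section \ref{sec:foliations}. Since $H_1(Y_n)$ has order $D$, there are integral classes $h_n^1,\ldots,h_n^k$, forming a basis of $H^1(X;\Q)$, with
\[
h_n^j(\alpha_i^n)=D\,\delta_{ij}.
\]
Let $\beta_i$ be a class on $T_i$ dual to $\alpha_i^n$. The cup product $h_n^i\cup h_n^j$ evaluates to zero on $\partial X$, which gives $h_n^j(\beta_i)=h_n^i(\beta_j)$ for $i\neq j$. Thus $h_n^j|_{T_i}\neq0$ if and only if $h_n^i|_{T_j}\neq0$. In that case these two classes have kernels $\alpha_i^n$ and $\alpha_j^n$, so both tend to infinity.

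Note also that a class on $T_j$ taking the value $D$ on $\alpha_j^n$ has divisibility at most $D$. If such classes tend to infinity, then so do the lengths of the slopes in their kernels. After passing to a further subsequence, we are in one of three cases.

\vspace{.15cm}
\noindent\emph{(1) For some $j$, the classes $h_n^j|_{T_j}$ tend to infinity.} Put $h_n=h_n^j$. Then $T_j$ is active. On any other torus $T_i$, the class $h_n$ is zero or has kernel $\alpha_i^n$. So Proposition \ref{prop:fol} applies to a subsequence, contradicting the fact that $Y_n$ is an L-space.

\vspace{.15cm}
\noindent\emph{(2) Each $h_n^j|_{T_j}$ is independent of $n$, and $h_n^j|_{T_i}\neq0$ for some $i\neq j$.} Put $h_n=h_n^i+h_n^j$. Its restrictions to $T_i$ and $T_j$ tend to infinity and take the value $D$ on the filling slopes, so both tori are active. The other tori behave as in case (1), and Proposition \ref{prop:fol} again gives a contradiction.

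\vspace{.15cm}
\noindent\emph{(3) Each $h_n^j|_{T_j}$ is independent of $n$, and $h_n^j|_{T_i}=0$ for all $i\neq j$.} Let $\lambda_j$ be the slope in the kernel of $h_n^j|_{T_j}$. All of the classes $h_n^i$ vanish on $\lambda_j$, so $\lambda_j$ is rationally null-homologous in $X$. Since $h_n^j(\alpha_j^n)=D$ for all $n$, the classes $\alpha_j^n$ differ from one another by multiples of $\lambda_j$. So the $Y_n$ lie in one twist family, as required.

\vspace{.15cm}
For the last statement, a family with no parameters is a single manifold. In a family with one parameter, $X$ is a rational homology solid torus with longitude $\lambda_1$, and all members have homology of the same order. By Propositions \ref{prop:formal} and \ref{prop:leaf}, only finitely many of them are formal L-spaces.
\end{proof}

\end{document}
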